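\documentclass{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\II}{\mathbb I}
\newcommand{\FF}{\mathcal F}

\begin{document}

\title{The last-success problem with unknown odds: a short proof of asymptotic minimax optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider the problem of stopping on the last success among $n$ independent Bernoulli trials with a common unknown success probability~$p$. Paindaveine (2026) proved that, over $p\in[p_0,1)$ with $0<p_0<\frac12$, the minimax deficit with respect to the oracle is asymptotic to $C_\star/\sqrt n$, where $C_\star=\frac12\sup_{u>0}u\Phi(-u)$, and that the plug-in odds rule attains this constant. We give a short proof of this theorem, including the description of the least favourable sequences and the local constants at all transition points $p=1/k$. The proof rests on two finite-horizon facts. First, on every sample path, the plug-in rule takes the first success after a stopping time. Its deficit is therefore, up to an exponentially small term, the risk of a single one-sided binomial test. Second, by the Neyman--Pearson inequality, no rule has a deficit below the risk of that same test on both sides of a transition point. One application of the central limit theorem then gives the upper and lower bounds together.
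\end{abstract}

\section{Introduction}
\label{sec:intro}

In an optimal stopping problem, one has to act before knowing whether a better occasion will come. Consider a physician who gives a burdensome treatment to a sequence of patients. Ideally, she would end the trial with the last patient who responds, since this secures every success and spares all later patients; see \citet[Section~5]{Bruss2019}. This is an instance of the \emph{last-success problem}, in which independent Bernoulli trials are revealed one at a time and one wins by stopping on the final success. For known success probabilities, it is solved by the sum-the-odds theorem of \citet{Bruss2000}.

Much less is available when the odds are unknown, a case discussed in the survey of \citet{Dendievel2012}. Rules that update an estimate of the odds along the sequence were studied by \citet{BrussLouchard2009}. \citet{YoshinagaKawase2024} assume access to preliminary samples, and \citet{Ano2026} treats a Bayesian model with several stopping rights. For a common unknown success probability, \citet{Paindaveine2026} found the exact asymptotic minimax deficit and showed that the plug-in rule attains it. To our knowledge, the proof given there is the only one available. The purpose of the present paper is to give a simpler one.

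\subsection{Setting and the plug-in rule}
\label{sec:setting}

Under $\PP_p$, let $X_1,\ldots,X_n$ be i.i.d.\ $\mathrm{Bernoulli}(p)$, with $p\in(0,1)$. Write $S_t:=X_1+\cdots+X_t$, $S_0:=0$ and $\hat p_t:=S_t/t$. Randomization is provided by a variable~$U$ that is independent of the trials and whose law is free of~$p$, and we let $\FF_t:=\sigma(U,X_1,\ldots,X_t)$. A \emph{$p$-blind rule}~$\pi$ is an $(\FF_t)$-stopping time~$\tau$, with values in $\{1,\ldots,n,+\infty\}$, whose definition does not involve~$p$. Its win probability is
$$
W_n^\pi(p):=\PP_p[\tau\le n,\ X_\tau=1,\ X_{\tau+1}=\cdots=X_n=0].
$$
The \emph{plug-in rule} is the $p$-blind rule
\begin{equation}
\label{eq:plugin}
\hat\tau_n:=\inf\Bigl\{t\in\{1,\ldots,n\}:\ X_t=1\ \text{ and }\ \bigl(\hat p_t<\tfrac1{n-t+1}\ \text{ or }\ t=n\bigr)\Bigr\},
\end{equation}
where $\inf\varnothing:=+\infty$, and its win probability is denoted by $W_n(p)$.

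Taking the first success among the last $\ell$ trials wins if and only if these trials contain exactly one success. This has probability $g(\ell):=\ell p(1-p)^{\ell-1}$, where the dependence on $p$ is left implicit. Since
\begin{equation}
\label{eq:increment}
g(\ell)-g(\ell-1)=p(1-p)^{\ell-2}(1-\ell p),\qquad \ell\ge2,
\end{equation}
the function $g$ is maximal at $m(p):=\max\{\ell\ge1:p<1/\ell\}=\lceil1/p\rceil-1$. We call the points $1/k$, $k\ge2$, at which $m$ jumps, the \emph{transition points}.

We use only the following three results from the literature, in which $\Phi$ is the standard normal distribution function.
\begin{itemize}
\item[(F1)] \emph{The sum-the-odds theorem} \citep{Bruss2000}. With $n\ge1$ trials and $p$ known, the largest win probability of a stopping rule is $V_n(p):=g(\min\{n,m(p)\})$. (Conditioning on~$U$ shows that randomization does not increase it.)
\item[(F2)] \emph{Hoeffding's inequality} \citep[Theorem~1]{Hoeffding1963}. For $x\ge0$, both $\PP_p[\hat p_N-p\ge x]$ and $\PP_p[\hat p_N-p\le-x]$ are at most $e^{-2Nx^2}$.
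\item[(F3)] \emph{The central limit theorem} \citep[Theorem~27.2]{Billingsley1995}. If $Y_n\sim\mathrm{Bin}(N_n,p_n)$, $s_n^2:=N_np_n(1-p_n)\to\infty$ and $(y_n-N_np_n)/s_n\to z\in\mathbb R$, then $\PP[Y_n\le y_n]\to\Phi(z)$.
\end{itemize}
The \emph{deficit} of $\pi$ is $D_n^\pi(p):=V_n(p)-W_n^\pi(p)$, and that of the plug-in rule is $D_n(p):=V_n(p)-W_n(p)$. Infima over~$\pi$ range over all (possibly randomized) $p$-blind rules, and $\II[\cdot]$ denotes an indicator.

\subsection{Contributions}

Let $C_\star:=\frac12\sup_{u>0}u\Phi(-u)=0.08498\ldots$ We give a new proof that, for every $p_0\in(0,\frac12)$,
\begin{equation}
\label{eq:main}
\lim_{n\to\infty}\sqrt n\sup_{p\in[p_0,1)}D_n(p)
\ =\ C_\star\ =\
\lim_{n\to\infty}\sqrt n\,\inf_\pi\sup_{p\in[p_0,1)}D_n^\pi(p).
\end{equation}
The proof also yields the least favourable sequences and the local minimax constants, so that it covers Theorems~3.1--3.2 and Proposition~3.1 of \citet{Paindaveine2026} in full. It uses no result of that paper.

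In the original proof, each equality in~(\ref{eq:main}) has its own asymptotic analysis. For the first, the plug-in and oracle rules are compared at two critical times on an event of high probability, and the outcome is bounded from above by the Berry--Esseen theorem and from below by Slud's inequality. For the second, a switching lemma and a separate argument excluding early stops lead to a testing problem, which is treated through a Gaussian limit experiment and Le~Cam's total variation bound. We replace these arguments by two exact statements.

\begin{itemize}
\item[(a)] \emph{An identity for the plug-in rule.} Once this rule is willing to accept a success, it remains so until the next success arrives. Hence $W_n(p)=\EE_p[g(L)]$ for an explicit random window length~$L$ (Lemma~\ref{lem:window}). A union bound then identifies the deficit with the risk $r_{n,k}$ of one binomial test, up to an exponentially small error (Theorem~\ref{thm:plugin}).

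\item[(b)] \emph{A lower bound by the same quantity.} Every $p$-blind rule, whether or not it stops early, has deficit at least $r_{n,k}$ on one of the two sides of $1/k$ (Theorem~\ref{thm:lower}). This holds at each horizon $n\ge k$, with no remainder term.
\end{itemize}
Only the limit of $\sqrt n\,r_{n,k}$ is then left to compute, and (F2)--(F3) suffice for this.

Several ingredients come from earlier work. The role of the transition points, the local scale, and the view of the critical decision as a test are due to \citet{Paindaveine2026}, and $r_{n,k}$ appears as a leading term in Appendix~D of that paper. The identity in~(a) has the form of its equation~(4.3), which concerns rules based on a frozen estimate, and $L$ is an exact counterpart of the ``predictable switch time'' that its Appendix~C uses on a restricted event. The persistence argument behind~(a) is akin to the monotone case of \citet{ChowRobbins1961}. The last step of~(b) is the classical comparison of one-sided tests under a monotone likelihood ratio \citep{NeymanPearson1933,KarlinRubin1956}. Finally, risks of the form $u\Phi(-u)$ are familiar from the choice between two treatments \citep{BahadurRobbins1950,HiranoPorter2009}.

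\subsection{Organization}

Section~\ref{sec:finite} states the finite-horizon results, Section~\ref{sec:constants} derives the constants from them, and Section~\ref{sec:conclu} concludes. The proofs are given in Appendices~\ref{app:finite} and~\ref{app:constants}.

\section{Reduction to a one-sided binomial test}
\label{sec:finite}

Suppose that $\ell\ge2$ trials remain and that the next one, at time $t=n-\ell+1$, is a success. By~(\ref{eq:plugin}), the plug-in rule accepts it if and only if $\ell(S_{n-\ell}+1)<n-\ell+1$. Both sides being integers, this is the event
\begin{equation}
\label{eq:B}
B_\ell:=\Bigl\{S_{n-\ell}\le\frac n\ell-2\Bigr\}\in\FF_{n-\ell},\qquad \ell=2,\ldots,n.
\end{equation}
A success at time $n$ is always accepted, so we let $B_1$ be the sure event.

\begin{lem}
\label{lem:window}
Let $L:=\max\{\ell\in\{1,\ldots,n\}:B_\ell\text{ occurs}\}$. Then, the plug-in rule stops on the first success (if any) among the last $L$ trials, and $W_n(p)=\EE_p[g(L)]$ for all $p\in(0,1)$.
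\end{lem}

The events $B_\ell$ need not be nested, since a success may push the count above the next threshold. The lemma holds because such a success has already stopped the rule.

The oracle thus uses the largest $\ell$ for which $p<1/\ell$, and the plug-in rule uses the largest $\ell$ for which $B_\ell$ occurs. It is therefore natural to read $B_k$, for $2\le k\le n$, as a test that declares ``$p<1/k$''. This test makes a mistake on the event
$$
M_k:=
\begin{cases}
B_k^c&\text{if }p<1/k,\\
B_k&\text{if }p\ge1/k.
\end{cases}
$$
We charge a mistake the cost $w_k(p):=|g(k)-g(k-1)|$ of confusing the window lengths $k-1$ and~$k$. By~(\ref{eq:increment}), the risk of the test is then
\begin{equation}
\label{eq:risk}
r_{n,k}(p):=w_k(p)\,\PP_p[M_k]=kp(1-p)^{k-2}\,\Bigl|p-\frac1k\Bigr|\,\PP_p[M_k].
\end{equation}

\begin{lem}
\label{lem:tail}
For $2\le k\le n$ and $p\in(0,1)$, one has $\PP_p[M_k]\le e^{4-n(p-1/k)^2}$.
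\end{lem}

Let $1/k(p)$ be the transition point nearest to~$p$, ties being broken arbitrarily. For $p$ bounded away from zero, Lemma~\ref{lem:tail} shows that only the test with index $k(p)$ has an appreciable chance of being wrong. This gives the following result.

\begin{thm}
\label{thm:plugin}
Fix $p_0\in(0,1)$, and let $K:=\lceil1/p_0\rceil$ and $\delta:=1/\{2K(K+1)\}$. Then, for all $n\ge K$ and all $p\in[p_0,1)$, one has $k(p)\le K$ and
$$
\bigl|D_n(p)-r_{n,k(p)}(p)\bigr|\le n\,e^{4-n\delta^2}.
$$
\end{thm}

With $\Delta_p:=|p-1/k(p)|$, Lemma~\ref{lem:tail} and Theorem~\ref{thm:plugin} give, in passing, $D_n(p)\le e^4(K\Delta_pe^{-n\Delta_p^2}+ne^{-n\delta^2})$, an explicit form of the oracle inequality of \citet[Theorem~2.1(i)]{Paindaveine2026}.

The same risk function bounds the deficit of an arbitrary rule from below.

\begin{thm}
\label{thm:lower}
Let $2\le k\le n$ and $\frac1{k+1}\le p^-<\frac1k<p^+<\frac1{k-1}$. Then, every (possibly randomized) $p$-blind rule~$\pi$ satisfies
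$$
D_n^\pi(p^-)\ge r_{n,k}(p^-)
\qquad\text{or}\qquad
D_n^\pi(p^+)\ge r_{n,k}(p^+).
$$
\end{thm}

The reason is that, on this range of~$p$, any rule is dominated by one that chooses at time $n-k$ between the window lengths $k-1$ and~$k$. Such a choice is a test based on $n-k$ observations, and no test improves both error probabilities of the likelihood ratio test~$B_k$.

\section{Sharp constants and asymptotic minimax optimality}
\label{sec:constants}

For $k\ge2$, let
$$
\sigma_k:=\sqrt{\tfrac1k\bigl(1-\tfrac1k\bigr)},
\qquad
\gamma_k:=\bigl(1-\tfrac1k\bigr)^{k-2}\sigma_k,
\qquad
p_{n,k}(u):=\frac1k+\frac{u\sigma_k}{\sqrt n},
$$
and note that $\gamma_2=\sigma_2=\frac12$, whereas $\gamma_k\le\sigma_3<\frac12$ for $k\ge3$. Let also $h(u):=u\Phi(-u)$ for $u\ge0$. Since $h''(u)=(u^2-2)\Phi'(u)$, the derivative $h'$ decreases from $\frac12$ on $[0,\sqrt2]$, then increases to its limit~$0$. Hence $h'$ has a single zero, $u_\star=0.7517\ldots$, and $h$ is strictly increasing before $u_\star$ and strictly decreasing after it. In particular, $C_\star=\gamma_2h(u_\star)$.

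The following lemma contains the only normal approximation in the paper.

\begin{lem}
\label{lem:limit}
For every fixed $k\ge2$,
$$
\lim_{n\to\infty}\ \sup_{p\in(0,1)}\ \Bigl|\sqrt n\,r_{n,k}(p)-\gamma_k\,h\Bigl(\frac{\sqrt n\,|p-1/k|}{\sigma_k}\Bigr)\Bigr|=0.
$$
\end{lem}

Since $k(p)$ takes finitely many values on $[p_0,1)$, Theorem~\ref{thm:plugin} and Lemma~\ref{lem:limit} show that, for any $p_0\in(0,1)$,
\begin{equation}
\label{eq:profile}
\sqrt n\,D_n(p)=\gamma_{k(p)}\,h\Bigl(\frac{\sqrt n\,|p-1/k(p)|}{\sigma_{k(p)}}\Bigr)+o(1),
\quad\text{uniformly in }p\in[p_0,1).
\end{equation}
Moreover, the approximation in Lemma~\ref{lem:limit} is symmetric about $1/k$, so it does not matter on which side Theorem~\ref{thm:lower} places the loss. These two remarks lead to the main theorem.

\begin{thm}[{\citealp[Theorems~3.1--3.2]{Paindaveine2026}}]
\label{thm:main}
Fix $p_0\in(0,\frac12)$. Then, (i) both equalities in~(\ref{eq:main}) hold; (ii) a sequence $(p_n)$ in $[p_0,1)$ satisfies $\sqrt n\,D_n(p_n)\to C_\star$ if and only if $\sqrt n\,|p_n-\frac12|\to\frac{u_\star}2$.
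\end{thm}

The same reasoning applies at every transition point.

\begin{prop}
\label{prop:local}
Fix $k\ge2$ and $c>0$. Then, (i) $\sqrt n\,D_n(p_{n,k}(u))\to\gamma_k|u|\Phi(-|u|)$ uniformly in $|u|\le c$; (ii) one has
$$
\lim_{n\to\infty}\sqrt n\,\inf_\pi\sup_{|u|\le c}D_n^\pi\bigl(p_{n,k}(u)\bigr)=\gamma_k\,h(\min\{c,u_\star\}),
$$
and the plug-in rule attains this limit.
\end{prop}

For $c\ge u_\star$, the limit in~(ii) is $2\gamma_kC_\star$, so that Proposition~\ref{prop:local} contains Proposition~3.1 of \citet{Paindaveine2026}, where the bound is stated as $c\to\infty$.

\section{Wrap up and perspectives}
\label{sec:conclu}

Near a transition point, the plug-in rule performs a likelihood ratio test, and no stopping rule can improve on that test at two parameter values on opposite sides of the point. Both facts are visible at a finite horizon. Asymptotics serve only to discard the other tests and to show that the remaining one treats the two sides equally.

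We have not revisited the results of \citet{Paindaveine2026} on sample splitting or on sparse regimes. Lemma~\ref{lem:window} holds for all $n$ and~$p$, so it may also be useful when $p\to0$. A natural question is how fast $p_0$ may decrease with~$n$ without affecting~(\ref{eq:main}).

\appendix

\section{Proofs for Section~\ref{sec:finite}}
\label{app:finite}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
The plug-in rule stops at the first time $n-\ell+1$ at which $X_{n-\ell+1}=1$ and $B_\ell$ occurs. It therefore does not stop before $n-L+1$. If $B_\ell$ occurs, with $\ell\ge2$, and $X_{n-\ell+1}=0$, then $B_{\ell-1}$ occurs too, because the count in~(\ref{eq:B}) is unchanged while the threshold increases (and $B_1$ is sure). Starting from $\ell=L$, we see that the first success among the last $L$ trials is accepted. So the rule wins if and only if these trials contain exactly one success. The event $\{L=\ell\}=B_\ell\setminus\bigcup_{j>\ell}B_j$ belongs to $\FF_{n-\ell}$, hence is independent of the last $\ell$ trials. Thus $W_n(p)=\sum_\ell\PP_p[L=\ell]\,g(\ell)$.
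\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $\Delta:=|p-1/k|$. We may assume that $\Delta>2/n$, as the bound exceeds one otherwise. If $k>n/2$, then $\Delta>1/k$, so that $p>1/k$ and $M_k=B_k=\varnothing$. If $k\le n/2$, let $N:=n-k\ge n/2$. Since $B_k=\{\hat p_N\le1/k-1/N\}$, a mistake requires $\hat p_N$ to deviate from~$p$, in the direction of $1/k$, by at least $\Delta-1/N>0$. By~(F2),
$$
\PP_p[M_k]\le e^{-2N(\Delta-1/N)^2}\le e^{4\Delta-2N\Delta^2}\le e^{4-n\Delta^2},
$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plugin}]
Write $k=k(p)$. As $1/k$ is the transition point nearest to $p$ and $p\ge1/K$, we have $k\le K$, $\frac1{k+1}<p<\frac1{k-1}$, and
\begin{equation}
\label{eq:gap}
\Bigl|p-\frac1\ell\Bigr|\ge\frac12\Bigl|\frac1k-\frac1\ell\Bigr|\ge\delta
\qquad\text{for all }\ell\ge2,\ \ell\ne k.
\end{equation}
In particular, $m(p)=k-1+\II[p<1/k]\le n$, and Lemma~\ref{lem:window} gives $D_n(p)=\EE_p[g(m(p))-g(L)]$. Outside $\bigcup_{\ell\ne k}M_\ell$, the event $B_\ell$ occurs for every $\ell<k$ and for no $\ell>k$. There, $L=k-1+\II[B_k]$, so that
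$$
g(m(p))-g(L)=w_k(p)\,\II[M_k].
$$
Both sides lie in $[0,1]$ on the whole sample space. Their expectations, $D_n(p)$ and $r_{n,k}(p)$, thus differ by at most $\sum_{\ell\ne k}\PP_p[M_\ell]$, which is at most $ne^{4-n\delta^2}$ by Lemma~\ref{lem:tail} and~(\ref{eq:gap}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\tau$ be the stopping time of~$\pi$, and let $N:=n-k$.

\smallskip
\emph{Step 1: from the rule to a test.}
Let $A\in\FF_N$ be the event that $\pi$ has stopped by time $N$ or would stop on a success at time $N+1$. Formally, $\II[A]$ is obtained by setting $X_{N+1}=1$ in $\II[\tau\le N+1]$, which is a function of $(U,X_1,\ldots,X_{N+1})$. The event $A$ does not depend on~$p$.

Let $p\in\{p^-,p^+\}$. Since $m(p)\ge k-1$, applying (F1) to the last $k-1$ trials gives $\PP_p[\pi\text{ wins}\,|\,\FF_{N+1}]\le g(k-1)$ on $\{\tau>N+1\}$. The same bound holds on $\{\tau=N+1,X_{N+1}=0\}$, where $\pi$ loses. Consequently,
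$$
\PP_p[\pi\text{ wins}\,|\,\FF_N]\le
\begin{cases}
g(k-1)&\text{on }A^c,\\
p(1-p)^{k-1}+(1-p)g(k-1)=g(k)&\text{on }A\cap\{\tau>N\},\\
(1-p)^k\le g(k)&\text{on }\{\tau\le N\},
\end{cases}
$$
where the last inequality is equivalent to $p\ge\frac1{k+1}$. Hence $W_n^\pi(p)\le g(k)\PP_p[A]+g(k-1)\PP_p[A^c]$. The oracle value is $g(k)$ at $p^-$ and $g(k-1)$ at~$p^+$, so
\begin{equation}
\label{eq:totest}
D_n^\pi(p^-)\ge w_k(p^-)\,\PP_{p^-}[A^c]
\qquad\text{and}\qquad
D_n^\pi(p^+)\ge w_k(p^+)\,\PP_{p^+}[A].
\end{equation}

\smallskip
\emph{Step 2: the Neyman--Pearson inequality.}
On $\FF_N$, the density of $\PP_{p^-}$ with respect to $\PP_{p^+}$ is $\rho(S_N)$, where
$$
\rho(s):=\Bigl(\frac{p^-}{p^+}\Bigr)^{s}\Bigl(\frac{1-p^-}{1-p^+}\Bigr)^{N-s}
$$
is positive and decreasing in $s\in\mathbb R$. With $\lambda:=\rho(\frac nk-2)$, the definition~(\ref{eq:B}) gives $(\II[B_k]-\II[A])(\rho(S_N)-\lambda)\ge0$. Taking expectations under $\PP_{p^+}$ yields
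$$
\bigl(\PP_{p^-}[A^c]-\PP_{p^-}[B_k^c]\bigr)+\lambda\bigl(\PP_{p^+}[A]-\PP_{p^+}[B_k]\bigr)\ge0.
$$
One of the two differences is therefore nonnegative, and the result follows from (\ref{eq:totest}) and~(\ref{eq:risk}).
\end{proof}

\section{Proofs for Section~\ref{sec:constants}}
\label{app:constants}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
It is enough to show that $\sqrt n\,r_{n,k}(p_n)-\gamma_kh(|u_n|)\to0$ for every sequence $p_n=p_{n,k}(u_n)$ in $(0,1)$. Arguing along subsequences, we may assume that $u_n\to u\in[-\infty,\infty]$. By~(\ref{eq:risk}),
\begin{equation}
\label{eq:scaled}
\sqrt n\,r_{n,k}(p_n)=kp_n(1-p_n)^{k-2}\sigma_k\,|u_n|\,\PP_{p_n}[M_k].
\end{equation}
If $|u|\in\{0,\infty\}$, then Lemma~\ref{lem:tail} bounds this by $k\sigma_k|u_n|e^{4-\sigma_k^2u_n^2}\to0$, and $h(|u_n|)\to0$ as well. Otherwise, $p_n\to1/k$, so that $kp_n(1-p_n)^{k-2}\sigma_k\to\gamma_k$ and, with $N:=n-k$,
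$$
\frac{(n/k-2)-Np_n}{\sqrt{Np_n(1-p_n)}}
=\frac{-Nu_n\sigma_k/\sqrt n-1}{\sqrt{Np_n(1-p_n)}}\to-u.
$$
By~(F3), $\PP_{p_n}[B_k]\to\Phi(-u)$. For large $n$, $M_k$ is $B_k$ if $u>0$ and $B_k^c$ if $u<0$, so $\PP_{p_n}[M_k]\to\Phi(-|u|)$ in both cases. Thus (\ref{eq:scaled}) converges to $\gamma_kh(|u|)$, as does $\gamma_kh(|u_n|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) For large $n$, the points $p_n^\pm:=p_{n,2}(\pm u_\star)$ lie in $[\max\{p_0,\frac13\},1)$. Lemma~\ref{lem:limit}, Theorem~\ref{thm:lower} with $k=2$, the $p$-blindness of the plug-in rule, and~(\ref{eq:profile}) give in turn
\begin{align*}
C_\star+o(1)
&=\sqrt n\,\min\{r_{n,2}(p_n^-),r_{n,2}(p_n^+)\}
\le\sqrt n\,\inf_\pi\sup_{p\in[p_0,1)}D_n^\pi(p)\\
&\le\sqrt n\sup_{p\in[p_0,1)}D_n(p)
\le\gamma_2h(u_\star)+o(1).
\end{align*}
Since $\gamma_2h(u_\star)=C_\star$, this proves~(\ref{eq:main}).

(ii) Each of the two conditions forces $k(p_n)=2$ for large~$n$. This is clear for the second one. For the first, it follows from~(\ref{eq:profile}), since $\gamma_kh\le\sigma_3h(u_\star)<C_\star$ for $k\ge3$. When $k(p_n)=2$, (\ref{eq:profile}) reads $\sqrt n\,D_n(p_n)=\frac12h(2\sqrt n\,|p_n-\frac12|)+o(1)$. As $h$ is continuous, strictly increasing on $[0,u_\star]$ and strictly decreasing on $[u_\star,\infty)$, this tends to $C_\star$ if and only if $2\sqrt n\,|p_n-\frac12|\to u_\star$.
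\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
For large $n$, every $p=p_{n,k}(u)$ with $|u|\le c$ lies in $[\frac1{k+1},\frac1{k-1})$ and satisfies $k(p)=k$. Part~(i) is thus~(\ref{eq:profile}) with $p_0=\frac1{k+1}$. Writing $v:=\min\{c,u_\star\}$, it implies that $\sqrt n\sup_{|u|\le c}D_n(p_{n,k}(u))\to\gamma_kh(v)$, which gives the upper bound in~(ii). The lower bound follows from Theorem~\ref{thm:lower}, applied with $p^\pm=p_{n,k}(\pm v)$, and Lemma~\ref{lem:limit}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Ano(2026)]{Ano2026}
Ano, K. (2026). Monotone multiple stopping and last-success problems. arXiv:2610.10237.

\bibitem[Bahadur and Robbins(1950)]{BahadurRobbins1950}
Bahadur, R.~R. and H.~Robbins (1950). The problem of the greater mean. \emph{Ann. Math. Statist.} 21, 469--487.

\bibitem[Billingsley(1995)]{Billingsley1995}
Billingsley, P. (1995). \emph{Probability and Measure} (3rd ed.). New York: Wiley.

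\bibitem[Bruss(2000)]{Bruss2000}
Bruss, F.~T. (2000). Sum the odds to one and stop. \emph{Ann. Probab.} 28, 1384--1391.

\bibitem[Bruss(2019)]{Bruss2019}
Bruss, F.~T. (2019). Odds-theorem and monotonicity. arXiv:1905.05611.

\bibitem[Bruss and Louchard(2009)]{BrussLouchard2009}
Bruss, F.~T. and G.~Louchard (2009). The odds algorithm based on sequential updating and its performance. \emph{Adv. in Appl. Probab.} 41, 131--153.

\bibitem[Chow and Robbins(1961)]{ChowRobbins1961}
Chow, Y.~S. and H.~Robbins (1961). A martingale system theorem and applications. In \emph{Proc. Fourth Berkeley Symp. Math. Statist. Probab.}, Volume~1, pp.~93--104.

\bibitem[Dendievel(2012)]{Dendievel2012}
Dendievel, R. (2012). New developments of the odds theorem. arXiv:1212.1391.

\bibitem[Hirano and Porter(2009)]{HiranoPorter2009}
Hirano, K. and J.~R. Porter (2009). Asymptotics for statistical treatment rules. \emph{Econometrica} 77, 1683--1701.

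\bibitem[Hoeffding(1963)]{Hoeffding1963}
Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.

\bibitem[Karlin and Rubin(1956)]{KarlinRubin1956}
Karlin, S. and H.~Rubin (1956). The theory of decision procedures for distributions with monotone likelihood ratio. \emph{Ann. Math. Statist.} 27, 272--299.

\bibitem[Neyman and Pearson(1933)]{NeymanPearson1933}
Neyman, J. and E.~S. Pearson (1933). On the problem of the most efficient tests of statistical hypotheses. \emph{Philos. Trans. Roy. Soc. London Ser. A} 231, 289--337.

\bibitem[Paindaveine(2026)]{Paindaveine2026}
Paindaveine, D. (2026). Stopping on the last success with unknown odds: asymptotic minimax optimality of the plug-in rule. arXiv:2604.07183.

\bibitem[Yoshinaga and Kawase(2024)]{YoshinagaKawase2024}
Yoshinaga, T. and Y.~Kawase (2024). The last success problem with samples. In \emph{European Symposium on Algorithms (ESA 2024)}, LIPIcs 308, Article~105.

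\end{thebibliography}

\end{document}
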